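# The least number of components of equations of motion for particles with spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many components a covariant equation of motion needs in order to describe one mass and one spin $s$. All finite-dimensional representations of the Homogeneous Lorentz Group (HLG) are allowed, with arbitrary multiplicities. For half-integer $s$, the smallest parity-invariant Dirac-like equation has exactly $\frac16(2s+1)[(2s+1)^2+8]$ components. For integer $s$, the smallest second-order equation which is parity invariant or Lagrangian has exactly $(s+1)^2+\frac16s(s-1)(2s-1)$ components, and its representation is unique. The Singh-Hagen field contents are therefore optimal for every spin. Parity is essential in the first result: for each half-integer $s\ge\frac52$ we construct a real first-order Lagrangian with four components fewer. For equations of order $r\le s$ the minimum is $s^3/r$, up to absolute constant factors.

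## I. Introduction

A massive particle with spin $s$ has $2s+1$ states, but the covariant fields used to describe it are much larger. Fierz and Pauli [1] found that for $s>1$ auxiliary fields are needed to remove the unwanted components. Spin $\frac32$ is usually described by the 16 components of the Rarita-Schwinger (RS) field. Spin $\frac52$, which is used for baryon resonances, is described by a symmetric tensor-spinor and an extra spinor, 44 components in all [2]. After work by Fronsdal and Chang [3], Singh and Hagen (SH) [4] gave Lagrangians for all spins, of first order for fermions and of second order for bosons. Their numbers of components are

$$
\begin{aligned}
N_F(s)&=\tfrac16(2s+1)\left[(2s+1)^2+8\right]=4,\,16,\,44,\,96,\,180,\dots\\
N_B(s)&=(s+1)^2+\tfrac16 s(s-1)(2s-1)=1,\,4,\,10,\,21,\,39,\dots
\end{aligned}\tag{1}
$$

Every redundant component has to be kept under control when interactions are added, so it is natural to look for smaller representations. Napsuciale [5] examined several candidates for a Dirac-like equation. He showed that $(j,0)\oplus(0,j)$ with $j>\frac12$ and $(\frac12,\frac12)$ carry none, and that the equation for $(1,\frac12)\oplus(\frac12,1)$ has two spins and two masses. He also conjectured an equation for spin $\frac32$ based on a quadrilinear algebra. Other searches cover representations with a few inequivalent irreducible representations (irreps) [6,7], or special families [8]. For general representations, the degree of the minimal polynomial of $\beta_0$ has been bounded from below [9] and related to the sizes of its spin blocks [10].

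The SH field content is often called minimal [11]. There are uniqueness results within that field content [12], and low-spin minimality results for a prescribed kinetic term [13]. We know of no proof that some other representation cannot do better. Indeed, fewer fields suffice if one accepts chiral equations [14] or higher derivatives [15].

The goal of this paper is to settle the question for all representations and all spins. We prove that the numbers (1) are exact minima (Theorems 1 and 2). The method refines, one spin at a time, the idea behind Ref. [9] that high spin forces the propagator to have high degree. We then show that a parity-violating Lagrangian can be smaller than that of SH (Theorem 3), and we bound the minimum for the other orders (Theorems 4 and 5).

## II. Homogeneous Lorentz Group and equations for a single spin: brief review

### A. Irreducible representations

We denote the irrep $(A,B)$ by $[h,l]$, with $h=A-B$ and $l=A+B$. It contains the spins $j=|h|,|h|+1,\dots,l$ once each. Parity exchanges $[h,l]$ and $[-h,l]$.

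Let us realize $[h,l]$ on polynomials of degree $l+h$ in an undotted spinor $y$ and degree $l-h$ in a dotted spinor $z$, in bases which transform alike under rotations. The highest weight vector of spin $j$ is

$$
f^j_{h,l}=(y_1z_2-y_2z_1)^{l-j}\,y_1^{j+h}z_1^{j-h}.
$$

Contracting $p$ with one of $y,\partial_y$ and one of $z,\partial_z$ gives four covariant first-order operators. At $p=(\lambda,\vec0)$ they are

$$
E=\lambda(y_1z_2-y_2z_1),\quad F=\lambda(\partial_{y_1}\partial_{z_2}-\partial_{y_2}\partial_{z_1}),\quad X=\lambda\, y\cdot\partial_z,\quad Y=\lambda\, z\cdot\partial_y .
$$

Differentiation yields the Gel'fand-Yaglom coefficients [16]

$$
\begin{aligned}
Ef^j_{h,l}&=\lambda f^j_{h,l+1},& Ff^j_{h,l}&=\lambda(l-j)(l+j+1)f^j_{h,l-1},\\
Xf^j_{h,l}&=\lambda(j-h)f^j_{h+1,l},& Yf^j_{h,l}&=\lambda(j+h)f^j_{h-1,l}.
\end{aligned}\tag{2}
$$

We also use $p^2=\lambda^2$ and the square of the Pauli-Lubanski vector, $W^2=-\lambda^2j(j+1)$. A covariant polynomial operator is determined by its values in the rest frame.

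### B. Spin blocks and the single mass condition

We set $m=1$ and consider equations $K(p)\Psi=0$. The field takes values in an $N$-dimensional representation $V$, and $K$ is a covariant $N\times N$ polynomial matrix. We say that the equation has order $r$ if $\deg K\le r$.

Fix a decomposition of $V$ into irreps. By Schur's lemma, $K$ splits in the rest frame into spin blocks $K_j(\lambda)$. The size $D_j$ of $K_j$ is the number of summands containing spin $j$, and

$$
N=\sum_j(2j+1)D_j .\tag{3}
$$

We call the equation *pure, of spin $s$*, if

$$
\det K_s(\lambda)=\text{const}\cdot(1-\lambda^2),\qquad \det K_j(\lambda)=\text{const}\quad(j\ne s),\tag{4}
$$

with all constants nonzero. This is the usual criterion for one mass and one spin [13]. It presupposes that any gauge freedom has been fixed and that no subsidiary conditions are imposed separately. Summands with the wrong statistics decouple, and discarding them only lowers $N$.

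By Eq. (4), $K(0)$ is invertible, so we may normalize $K(0)=1$. For $r=1$ we obtain the Dirac-like operator $K=1-\beta\cdot p$. It is pure precisely when the eigenspaces $\beta_0=\pm1$ each consist of one multiplet of spin $s$ and Harish-Chandra's single mass condition [17] holds:

$$
(\beta\cdot p)^n=p^2(\beta\cdot p)^{n-2}\quad\text{for some }n .\tag{5}
$$

### C. Parity and Lagrangians

The equation is *parity invariant* if an invertible matrix $\Pi$ commutes with the generators of rotations, anticommutes with those of boosts, and satisfies $\Pi K(p^0,\vec p)\Pi^{-1}=K(p^0,-\vec p)$. We may assume $\Pi^2=1$, after multiplying $\Pi$ by an inverse square root of $\Pi^2$ which is a polynomial in $\Pi^2$.

The equation is *Lagrangian* if there is a nondegenerate invariant Hermitian form $\eta$ such that $\eta K(p)$ is Hermitian for real $p$. It then follows from the real action $\int\Psi^\dagger\eta K\Psi$. Such a form pairs $[h,l]$ only with $[-h,l]$.

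## III. Consequences of covariance for an arbitrary representation

### A. Covariant operators: generalities

Let $R=[h,l]$ and $R'=[h',l']$ have $c\ge1$ spins in common, and put

$$
d=|h-h'|+|l-l'|=2\max(|A-A'|,|B-B'|).
$$

Consider the covariant operators $T(p):R\to R'$ which are homogeneous polynomials of degree $n$.

The homogeneous polynomials of degree $n$ in $p$ contain the irreps $(a,a)$ with $2a=n,n-2,\dots$, once each. The representation $\mathrm{Hom}(R,R')$ contains $(a,a)$ at most once, and only if $2a=d,d+2,\dots$ Hence $T=0$ unless $n=d+2k$ with an integer $k\ge0$. In that case the operators $T$ form a space of dimension at most $k+1$. The dimension is also at most $c$, since $T$ is determined by one number for each common spin.

These operators can be exhibited. Let $T_0$ be a product of $d$ operators (2) along a shortest path from $[h,l]$ to $[h',l']$. Every irrep on the path contains all the common spins, so by Eq. (2) $T_0$ is nonzero on each of them. The operators $T_0\,(W^2)^i(p^2)^{k-i}$, $0\le i\le k$, therefore span a space of dimension $\min(k+1,c)$, which must be the whole space. Thus, at $\lambda=1$, $T$ equals $T_0$ times a polynomial in $j(j+1)$ of degree at most $k$. We have obtained the following.

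**Rule of zeros.** *A nonzero covariant operator $R\to R'$, homogeneous of degree $n$, exists only if $n-d$ is even and nonnegative. It vanishes on at most $(n-d)/2$ of the common spins.*

In particular, an equation of order $r$ connects only irreps with $|h-h'|\le r$. Also, with $\Gamma=(-1)^{h+l}$,

$$
K(-p)=\Gamma K(p)\Gamma .\tag{6}
$$

### B. Location of the physical states

For the rest of this section, $K$ is pure, of spin $s$ and order $r$, and is parity invariant or Lagrangian.

List the values of $h$ of the summands containing spin $s$, and cut the list into groups at every gap larger than $r$. The matrix $K_s$ is block diagonal with respect to these groups. By Eq. (6), each block has a determinant which is even in $\lambda$. Hence exactly one block, $C(\lambda)$, has determinant proportional to $1-\lambda^2$, and the others have constant determinants. Let $D$ be the size of $C$.

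The zero at $\lambda=1$ is simple. Therefore $C(1)$ has, up to scale, one right null vector $u$ and one left null vector $v$. Its adjugate is a nonzero multiple of $uv$, and differentiating the determinant gives $v\,C'(1)\,u\ne0$.

Call the set of values of $h$ on which a vector has nonzero components its support.

- If parity holds, the supports of $u$ and $v$ are each symmetric under $h\to-h$.
- If the equation is Lagrangian, then $v\propto u^\dagger\eta$, so the two supports are mirror images. Since $vC'(1)u\neq0$, each contains values $h_1,h_2$ with $|h_1+h_2|\le r$.

In both cases the group belonging to $C$ is its own mirror image. Moreover, neither support lies wholly in $h>r$ or wholly in $h<-r$.

Suppose that $u$ had no component with $|h|\le r$. Then $u=u_>+u_<$, with two nonzero parts supported in $h>r$ and $h<-r$. The vectors $C(1)u_>$ and $C(1)u_<$ are supported in $h>0$ and $h<0$, so both would vanish. This contradicts the uniqueness of $u$. The same argument applies to $v$.

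Thus there are summands $R=[h,l]$ and $R'=[h',l']$, both containing spin $s$, with

$$
v_R\ne0,\qquad u_{R'}\ne0,\qquad h_*\equiv\max(|h|,|h'|)\le r .\tag{7}
$$

They have all the spins $h_*\le j\le s$ in common.

The block $C$ also forces lower spins to be present. Let its group extend from $-H$ to $H$, and let $j\le s$. Each of its summands with $|h|\le j$ contains spin $j$. If $j\ge H$, this applies to all $D$ summands. If $j<H$, any $r$ consecutive values among $h=-j,\dots,j$ include a member of the group. Hence

$$
D_j\ge\min\left(D,\ \left\lfloor\frac{2j+1}{r}\right\rfloor\right),\qquad j\le s .\tag{8}
$$

### C. The propagator and the number of small blocks

Let $g_j(\lambda)$ be the entry of $K_j^{-1}$ leading from $R$ to $R'$. For $j\ne s$, Cramer's rule and Eq. (4) show that $g_j$ is a polynomial of degree at most $r(D_j-1)$. For $j=s$, Eqs. (6) and (7) give

$$
g_s=\frac{P(\lambda)}{1-\lambda^2},\qquad \deg P\le r(D-1),\quad P(-\lambda)=(-1)^dP(\lambda),\quad P(1)\ne0 .
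$$

Take an integer $k\ge D$. Let $n$ be the one of the numbers $r(k-1)+1$ and $r(k-1)+2$ for which $n-d$ is even. The coefficient of $\lambda^n$ in $g_s$ is $P(1)\neq0$. The same coefficient in $g_j$ is zero if $j\ne s$ and $D_j\le k$.

These coefficients all belong to one covariant operator, the term of degree $n$ in the Taylor series of $K(p)^{-1}$ between $R$ and $R'$. The rule of zeros yields

$$
\#\{\,j:\ h_*\le j<s,\ D_j\le k\,\}\le \frac{r(k-1)}2+1,\qquad k\ge D .\tag{9}
$$

Equations (8) and (9) complement each other. If $D$ is small, few of the lower blocks can be small. If $D$ is large, the summands in $C$ already make the lower blocks large.

## IV. The smallest equations

### A. Chains of fields: generalities

That our bounds are attained is a result of Ref. [4]. We give a short construction on the SH representations, both for completeness and because Sec. V will modify it.

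Put $B_l=[0,l]$ for integer $l$, and $B_l=[\frac12,l]\oplus[-\frac12,l]$ for half-integer $l$. These are the symmetric traceless tensors and the symmetric $\gamma$-traceless tensor-spinors.

Let $\Pi$ act on $B_l$ as $(-1)^{s-l}$ times the exchange $y\leftrightarrow z$. In the rest frame it commutes with $E,F$ and exchanges $X,Y$. Take the scalar product in which $y^\dagger=\partial_y$ and $z^\dagger=\partial_z$. Then $\eta=\Pi$ is an invariant Hermitian form. With respect to it, $F$ is the adjoint of $E$, and each of $X,Y$ is self-adjoint.

Define combinations of $p^2$ and $W^2$ by their values on spin $j$:

$$
w_l=\lambda^2[l(l+1)-j(j+1)],\qquad
\omega_l=\lambda^2\,\frac{j(j+1)-l(l+1)}{s(s+1)-l(l+1)}\quad(-\tfrac12\le l<s).
$$

On $B_l$ we have $EF=w_l$ and $FE=w_{l+1}$. With $\kappa_l=1/[s(s+1)-l(l+1)]$,

$$
\omega_l=-\kappa_lw_l=\lambda^2-\kappa_lw_s .\tag{10}
$$

Thus $\omega_l=0$ on spin $l$ and $\omega_l=\lambda^2$ on spin $s$. Also, each $\omega_l$ is an affine combination of any two others.

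A *chain* is a tridiagonal operator on a sequence of fields in spaces $B_l$, with $l$ nonincreasing. It has diagonal entries $a_i$. Two neighbours whose $l$ differ by $q$ are coupled by $E^q$ in one direction and by a nonzero real multiple of $F^q$ in the other. We specify the coupling to the preceding field by the product $b_i$ of these two entries. When the entries commute, the leading minors obey

$$
\Delta_i=a_i\Delta_{i-1}-b_i\Delta_{i-2},\qquad \Delta_0=1,\quad \Delta_1=a_1.\tag{11}
$$

The block of spin $j$ consists of the fields with $l\ge j$. A chain with self-adjoint $a_i$ is Lagrangian, since multiplying its rows by suitable real constants makes it self-adjoint.

### B. Half-integer spin: Dirac-like equations

Let $K=1-\beta\cdot p$ be pure and parity invariant. We write $L=s+\frac12$ and $x=j+\frac12$.

For half-integer spin, $\Gamma$ anticommutes with both $\Pi$ and $\beta_0$. Each spin block therefore splits into two parity sectors of equal size, and so does $C$. Put $D_j=2n_x$ and $D=2M$. Equations (3) and (8) become

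$$
N=4\sum_x x\,n_x,\qquad n_x\ge\min(x,M)\quad(1\le x\le L).\tag{12}
$$

Parity also sharpens Eq. (9). The two eigenvectors with $\beta_0=\pm1$ are exchanged by $\Gamma$, so they lie in different sectors of $C$. The nilpotent part of $\beta_0$ in each sector thus has size $M-1$. Normalizing $vu=1$, we have on $C$

$$
\beta_0^k=uv+(-1)^k\,\Gamma uv\Gamma,\qquad k\ge M-1 .
$$

In Eq. (7) we now have $|h|=|h'|=\frac12$, and parity allows either sign of $h'$. Changing this sign changes $d$ by one, so for each $k$ we can choose $R'$ with $k-d$ even. The entry of $\beta_0^k$ from $R$ to $R'$ on spin $s$ is then $2u_{R'}v_R\ne0$.

By the rule of zeros for $(\beta\cdot p)^k$, the matrix $\beta_0^k$ vanishes on at most $\lfloor k/2\rfloor$ of the blocks with $x<L$. On such a block $\beta_0$ is nilpotent, and $\beta_0^{n_x}=0$ in both sectors. Hence

$$
\#\{\,x<L:\ n_x\le k\,\}\le\lfloor k/2\rfloor,\qquad k\ge M-1 .\tag{13}
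$$

We now add up the components. Put $\theta(t)=\min(t,M)$ and $t_+=\max(t,0)$, so that $t=\theta(t)+(t-M)_+$. We bound the two parts separately.

By Eq. (13), for $k\ge M$ at least $L-1-\lfloor k/2\rfloor$ values $x<L$ have $n_x>k$. Their sum is least when they are the smallest values, namely those with $2(L-x)>k$. Summing over $k\ge M$ gives

$$
\sum_{x<L}x\,(n_x-M)_+\ \ge\ \sum_{x<L}x\,\big(2(L-x)-M\big)_+ .\tag{14}
$$

Next, $\theta$ is concave and the numbers $2,4,\dots,2(x-1)$ have mean $x$. Therefore $(x-1)\theta(x)\ge\sum_{i=1}^{x-1}\theta(2i)$. Using Eq. (12) and interchanging the sums, we obtain

$$
\sum_{x\le L}x\,\theta(n_x)\ \ge\ \sum_{x\le L}x\,\theta(x)\ \ge\ \sum_{x\le L}\theta(x)+\sum_{x<L}x\,\theta\big(2(L-x)\big).\tag{15}
$$

Adding Eqs. (14) and (15) yields

$$
\frac N4\ \ge\ \sum_{x\le L}\theta(x)+\sum_{x<L}2x(L-x)\ \ge\ L+\frac{L^3-L}{3}=\frac{N_F(s)}4 .\tag{16}
$$

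Suppose that equality holds. For $L\ge2$ the last step of Eq. (16) requires $M=1$, and for $L=1$ this is immediate. Equality for each $k$ in the derivation of Eq. (14), together with the absence of the omitted terms, then gives

$$
n_L=1,\qquad n_x=2(L-x)\quad(x<L),\qquad n_x=0\quad(x>L).\tag{17}
$$

For a given $x<L$, take $k=2(L-x)-1$. The matrix $\beta_0^k$ already vanishes on the $\lfloor k/2\rfloor$ blocks strictly between $x$ and $L$, so it cannot vanish on block $x$. Each parity sector of that block is therefore a single Jordan block.

To attain the bound, let $\zeta=(X+Y)/L$. It equals $\pm\lambda x/L$ in the two parity sectors, so $\zeta^2=\omega_{-1/2}$. Define $\alpha_l\neq0$ by $\omega_l=\alpha_l\omega_{l+1}+(1-\alpha_l)\zeta^2$. Take the following chain, whose last two rows are repeated for $l=s-2,\dots,\frac12$. Fields with negative $l$ are omitted.

| Field | $a_i$ | $b_i$ | $\Delta_i$ |
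|---|---|---|---|
| $\psi\in B_s$ | $1-\zeta$ | | $1-\zeta$ |
| $\phi_{s-1}\in B_{s-1}$ | $1+\zeta$ | $\omega_{s-1}-\zeta^2$ | $1-\omega_{s-1}$ |
| $\chi_l\in B_l$ | $1-\zeta$ | $-\omega_{l+1}$ | $1-\zeta$ |
| $\phi_l\in B_l$ | $(1-\alpha_l)(1+\zeta)$ | $-\alpha_l$ | $1-\omega_l$ |

By Eq. (10), the $b_i$ are nonzero multiples of $w_s$, $w_{l+1}$ and $1$, as a chain requires. The last column follows from Eq. (11). On spin $s$ the two sectors give $1\mp\lambda$, and on spin $j<s$ each has determinant $1-\omega_j=1$. The chain is thus pure, parity invariant, Lagrangian and of first order. Its block sizes are those of Eq. (17). We have proved the following.

**Theorem 1.** *For half-integer $s$, the least number of components of a parity-invariant Dirac-like equation, pure of spin $s$, is $N_F(s)$. In any equation of this size, no spin above $s$ occurs, each parity sector of $\beta_0$ with spin $j<s$ is one Jordan block of size $2(s-j)$, and the least exponent in Eq. (5) is $n=2s+1$.*

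For $s=\frac32$ this excludes every representation of dimension below 16, including the 8- and 12-dimensional ones of Ref. [5]. At dimension 16, Eq. (17) leaves only the RS representation.

The conjecture of Ref. [5] asks for Eq. (5) with $n=4$ together with a quadrilinear algebra. Every minimal equation meets the first requirement, but no pure equation meets both. The purely temporal component of that algebra is $9\beta_0^4-10\beta_0^2+1=0$, which together with $\beta_0^4=\beta_0^2$ gives $\beta_0^2=1$. Then $V$ contains only spin $\frac32$, hence only the irreps $[\pm\frac32,\frac32]$, and these admit no first-order operator.

### C. Integer spin: second-order equations

Now let $s$ be an integer and $r=2$, and let the pure equation be parity invariant or Lagrangian. We write

$$
N=\sum_{k\ge0}\sigma_k,\qquad \sigma_k=\sum_{j:\,D_j>k}(2j+1),\tag{18}
$$

and compare with $N_B=(s+1)^2+\sum_{k=1}^{s-1}(s-k)^2$.

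For $k\ge D$, Eq. (9) leaves at least $s-h_*-k$ spins in the range $h_*\le j<s$ with $D_j>k$. The lowest spins contribute least, so

$$
\sigma_k\ge(s-k)^2-h_*^2,\qquad D\le k\le s-1 .\tag{19}
$$

Suppose first that $D=1$. The only summand in $C$ is its own mirror image, so it is $[0,l]$ with $l\ge s$. Then $h_*=0$ and $\sigma_0\ge(s+1)^2$, and Eq. (19) gives $N\ge N_B$.

Suppose next that $D\ge2$. For $s\le1$ we have $N\ge2(2s+1)>N_B$. For $s\ge2$, Eq. (8) reads $D_j\ge\min(D,j)$. Hence $\sigma_0\ge(s+1)^2-1$, and for $1\le k<\min(D,s)$

$$
\sigma_k\ge(s+1)^2-(k+1)^2=(s-k)^2+2(k+1)(s-k).
$$

Relative to $N_B$, the term $k=0$ loses at most 1 and the term $k=1$ gains at least $4(s-1)$. Each of the terms $2\le k\le s-1$ loses at most $h_*^2\le4$. Thus $N\ge N_B+3$.

Equality therefore requires $D=1$ and equality in every $\sigma_k$. This means $D_s=1$, $D_j=s-j$ for $j<s$, and $D_j=0$ for $j>s$. Summands with $h\ne0$ occur in mirror pairs with the same $l$. Descending from $l=s$, we find room for one summand at $l=s$, none at $l=s-1$, and exactly one at each lower $l$. Each of them must therefore have $h=0$.

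To attain the bound for $s\ge1$, define $\gamma_l\ne0$ by $\omega_l=(1-\gamma_l)\omega_{l+1}+\gamma_l\omega_{l+2}$. Take the following chain, whose last row is repeated for $l=s-3,\dots,0$.

| Field | $a_i$ | $b_i$ | $\Delta_i$ |
|---|---|---|---|
| $\phi_s\in B_s$ | $1-\omega_{s-1}$ | | $1-\omega_{s-1}$ |
| $\phi_{s-2}\in B_{s-2}$ | $1+\omega_{s-1}-\omega_{s-2}$ | $(\omega_{s-2}-\omega_{s-1})\,\omega_{s-1}$ | $1-\omega_{s-2}$ |
| $\phi_l\in B_l$ | $1-\gamma_l\omega_{l+2}$ | $-\gamma_l\omega_{l+1}$ | $1-\omega_l$ |

The $b_i$ are nonzero multiples of $w_sw_{s-1}$ and $w_{l+1}$, and Eq. (11) again gives the last column. The determinant is $1-\lambda^2$ on spin $s$ and $1-\omega_j=1$ on spin $j<s$. For $s=0$ we take the Klein-Gordon equation.

**Theorem 2.** *For integer $s$, the least number of components of a second-order equation which is pure of spin $s$, and is parity invariant or Lagrangian, is $N_B(s)$. The only representation attaining it is the SH representation $B_s\oplus B_{s-2}\oplus B_{s-3}\oplus\dots\oplus B_0$.*

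## V. Changing the hypotheses: parity and order

### A. Half-integer $s\ge\frac52$: a Lagrangian smaller than that of Singh and Hagen

Theorem 2 might suggest that a Lagrangian can replace parity in Theorem 1 too. It cannot.

In the chain of Sec. IV B, replace the last two spinors $\chi_{1/2},\phi_{1/2}$ by a single spinor with

$$
a=\mu+\nu X-Y/L,\qquad b=-\omega_{3/2},
$$

where $\mu,\nu$ are real. Its two chiralities have different kinetic terms. Since $X$ and $Y$ are separately self-adjoint, the new chain is Lagrangian.

Only the block of spin $\frac12$ has changed. There $\omega_{3/2}=-c\lambda^2$, with $c=3/(L^2-4)>0$. Eliminating the preceding fields reduces its determinant to that of a $2\times2$ matrix:

$$
\begin{aligned}
\det K_{1/2}&=\det\left[(1-\omega_{3/2})\,a+\omega_{3/2}(1-\zeta)\right]\\
&=\left[\mu+(\mu-1)c\lambda^2\right]^2+\frac{\lambda^2}{L}\left[\nu+\Big(\nu+\frac1L\Big)c\lambda^2\right].
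\end{aligned}
$$

The coefficient of $\lambda^2$ vanishes for $\nu=-2cL\mu(\mu-1)$. The coefficient of $\lambda^4$ then equals $c\,[L^{-2}-c(\mu^2-1)]$, which vanishes for

$$
\mu^2=\frac{4(L^2-1)}{3L^2}.
$$

With these real values, $\det K_{1/2}=\mu^2\ne0$, so the equation is pure. Only $\psi$ survives on shell, and its part of the action is unchanged.

**Theorem 3.** *For every half-integer $s\ge\frac52$ there is a Lagrangian Dirac-like equation, pure of spin $s$, with $N_F(s)-4$ components.*

By Theorem 1, it admits no parity matrix. For $s=\frac52$ its representation is $B_{5/2}\oplus B_{3/2}\oplus B_{1/2}$. This is the 40-component symmetric tensor-spinor $\psi_{\mu\nu}$, without the extra spinor of Refs. [2,4].

### B. Integer spin: equations of Kemmer-Duffin-Petiau type

Let $1-\beta\cdot p$ be pure, of integer spin $s\ge1$, and parity invariant or Lagrangian. The operator $\beta\cdot p$ exchanges the eigenspaces $V_\pm$ of $\Gamma$. Eliminating either one gives the operator $1-(\beta\cdot p)^2$ on the other, with the same block determinants.

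For integer spin, $\Pi$ and $\eta$ respect this splitting, so Theorem 2 applies to both $V_+$ and $V_-$. They cannot both contain $B_s$. Hence $N>2N_B(s)$.

For an upper bound, take the Lagrangian of the chain in Sec. IV C. On $B_l$, any combination of $p^2$ and $W^2$ is a combination of $EF$ and $FE$. The terms with two derivatives are therefore the squares of $E\phi_l$ and $F\phi_l$, and the product of $F\phi_s$ with $E\phi_{s-2}$. The square of $F\phi_s$ has a nonzero coefficient, because $w_{s-1}$ is not proportional to $w_{s+1}$. Completing this square absorbs the mixed product.

Each square can now be made of first order with one algebraic field in $B_{l\pm1}$. Each of the $s$ original fields then accounts for at most $l^2+(l+1)^2+(l+2)^2=3(l+1)^2+2$ components.

**Theorem 4.** *For integer $s\ge1$, the least number of components of a pure Dirac-like equation which is parity invariant or Lagrangian satisfies*

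$$
2N_B(s)<N_{\min}\le3N_B(s)+2s .
$$

### C. Equations of order $r$

The equations obtained in Ref. [5] from the principle of indistinguishability use small representations at the price of high order. We now determine how much a pure equation can gain from this exchange.

Let the equation be parity invariant or Lagrangian. For every $k\ge0$, at least $s-1-r(k+1)/2$ spins have $D_j>k$. This follows from Eq. (8) when $k<D$, and from Eq. (9) with $h_*\le r$ when $k\ge D$. Any $q$ distinct spins contribute at least $q^2$ to $\sigma_k$. Comparing the sum (18) with an integral, we find

$$
N\ge\sum_{i\ge1}\left(s-1-\frac{ri}2\right)_+^2\ge\frac{2}{3r}\left(s-1-\frac r2\right)_+^3 .\tag{20}
$$

For the converse, let $s\ge1$ and $r\ge2$. We start from a higher-derivative system with two fields $\psi\in B_s$ and $\chi\in B_{s-1}$, of the kind introduced for bosons by Sharapov and Shcherbatov [15], and then lower its order.

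Put $(Q,\bar Q)=(1-p^2,1)$ for bosons and $(Q,\bar Q)=(1-\zeta,1+\zeta)$ for fermions. By Eq. (10), $1-\omega_{s-1-n}=Q\bar Q+\epsilon_nw_s$ with constants $\epsilon_n$. Let $\Omega_n=\omega_{s-1}\cdots\omega_{s-n}$, with $\Omega_0=1$, and consider

$$
Q\psi-E\chi=0,\qquad \sum_{0\le n\le s-1}\Omega_n\left(\epsilon_nF\psi+\bar Q\chi\right)=0 .\tag{21}
$$

On spin $s$ only $Q\psi=0$ remains. On spin $j<s$, in each parity sector, the determinant telescopes:

$$
\sum_n\Omega_n(1-\omega_{s-1-n})=1-\prod_{0\le l<s}\omega_l=1 .
$$

The system is therefore pure and parity invariant.

On $B_{s-1}$ we have $\Omega_n=t_nE^nF^n$ with constants $t_n$. Set $\rho=\lfloor r/2\rfloor$. For $0\le i\le(s-1)/\rho$, introduce three fields $\chi^{(i)},\xi^{(i)},\tau^{(i)}$ in $B_{s-1-i\rho}$ through

$$
\chi^{(0)}=\chi,\quad \xi^{(0)}=F\psi,\quad \chi^{(i+1)}=F^\rho\chi^{(i)},\quad \xi^{(i+1)}=F^\rho\xi^{(i)},
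$$

$$
\tau^{(i)}=E^\rho\tau^{(i+1)}+\sum_{q=0}^{\rho-1}t_{i\rho+q}\,E^qF^q\left(\epsilon_{i\rho+q}\,\xi^{(i)}+\bar Q\chi^{(i)}\right).
$$

Terms with indices out of range are omitted. The second of Eqs. (21) becomes $\tau^{(0)}=0$, and every equation now has order at most $r$. The new equations are triangular in the new fields, with unit diagonal, so the block determinants are unchanged up to sign. There are at most $3s/\rho+5$ fields, whence

$$
N\le2(s+1)^2\left(\frac{3s}{\lfloor r/2\rfloor}+5\right).\tag{22}
$$

For $r=1$ the upper bound is supplied by Theorems 1 and 4.

**Theorem 5.** *Every pure equation of spin $s$ and order $r$ which is parity invariant or Lagrangian obeys Eq. (20). For $s\ge3$ and $1\le r\le s$, the least number of components of a parity-invariant pure equation lies between two positive absolute constants times $s^3/r$.*

## VI. Summary and perspectives

Each Taylor coefficient of the propagator is, up to a fixed factor, a polynomial of bounded degree in $j(j+1)$. Counting its zeros bounds the spin blocks of an equation in any representation of the HLG. This gave the following results.

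i) A parity-invariant Dirac-like equation for one half-integer spin needs $N_F(s)$ components, and this number is attained. At the minimum, the spin content and the Jordan form of $\beta_0$ are fixed.

ii) A second-order equation for one integer spin, if parity invariant or Lagrangian, needs $N_B(s)$ components. Only the SH representation attains this number.

iii) Without parity, the SH fermion Lagrangians are not minimal for any $s\ge\frac52$.

iv) Under parity invariance, allowing order $r\le s$ reduces the minimum to $s^3/r$, up to constant factors.

Two exact values are not determined here. For Dirac-like equations of integer spin, our bounds are asymptotically $\frac23s^3$ and $s^3$. For Lagrangian Dirac-like equations of half-integer spin without parity, they are $\frac23s^3$ and $\frac43s^3$. All our results concern free fields. It would be interesting to compare the interactions of the 40-component equation for spin $\frac52$ with those of the usual one.
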